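\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\err}{err}

\begin{document}

\title{Perfect Codes for Two or More Asymmetric\\
Limited-Magnitude Errors Have Bounded Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A limited-magnitude error raises an integer symbol by at most $k$ or lowers it by at most $b$. For all $t\geq 2$ and $k>b\geq 0$, perfect codes in $\Z^n$ correcting $t$ such errors are shown to exist for only finitely many $n$. Neither linearity nor periodicity is assumed. If $b>0$, $q=k+b+1$, and $n\geq 8tq^2$, then such a code exists if and only if there is a $q$-ary $t$-perfect code of length $n$ in the Hamming metric. For fixed $k>b>0$, only finitely many pairs $(n,t)$ with $2\leq t<n$ are possible. For lattice codes, the bound on the length is explicit for $b=0$ as well.
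\end{abstract}

\section{Introduction}

The limited-magnitude error ball consists of the vectors of $\Z^n$ that have at most $t$ nonzero entries, all lying between $-b$ and $k$. It models errors in flash memories \cite{CSBB}, and a perfect code is a tiling of $\Z^n$ by its translates. We are concerned with the existence of such tilings for asymmetric balls, $k>b$.

For $t=1$ there are many infinite families, see, e.\,g., \cite{Sch}. For $2\leq t<n$ the known parameters are those of the repetition and Golay codes \cite{WS} and $t=n-1$, $b=0$ \cite{Stein,BE}. Buzaglo and Etzion \cite{BE} asked whether there are others when $b=0$; the question for arbitrary magnitudes is studied in \cite{WS} and stated, for lattices, as \cite[Problem~1]{LTWZ}. The theorems of \cite{WS} on arbitrary tilings apply when $n$ is small compared with $t$ or with the magnitudes. For long codes, the results known to us concern lattices and $t=2$. The magnitudes $(1,0)$ and $(2,0)$ are treated in \cite{WS}, $(k,k-1)$ in \cite{GWX,LTWZ}, and $(3,0)$ in \cite{LTWZ}. The closest result is due to Leung, Tao, Wang, and Zhang \cite{LTWZ}: there is no lattice tiling if $t=2$, $k+b+1$ is composite, and $n$ is large.

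Our main result, Theorem~\ref{main}, bounds the length for every $t\geq2$, all asymmetric magnitudes, and arbitrary tilings. For $b>0$, Theorem~\ref{crit} gives an existence criterion for long codes, and Theorem~\ref{fin} bounds $t$ as well. Lattices with $b=0$ are the subject of Theorem~\ref{lat}. We do not classify the codes below our bounds, and in the case covered by \cite{LTWZ} the bound obtained there is smaller than ours. The method says nothing about symmetric balls, $k=b$; for these, see \cite{ZLG,Xiao}.

The starting point is an argument of Kim and Krotov \cite[Section~III]{KK} on poset codes. A poset ball is a union of subcubes. They take a vector just outside the ball and show that no other ball can cover it, since moving one coordinate from one subcube to another would make the two balls meet. Our ball is also a union of subcubes. Here the same move does not prevent a vector from being covered, but it restricts the way in which this can happen (Lemmas~\ref{exch} and~\ref{outside}). We average this restriction over the space and find that a long perfect code is close to periodic.

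The vectors that we test have one reflected coordinate. For lattices and $t=2$, coincidences among such vectors are counted in \cite{LTWZ}. Averaging over a nonperiodic tiling was used for Lee codes by Horak and Kim \cite{HK}; invariant means, second moments, and dilations all occur in the recent solution of the Golomb--Welch conjecture by Chen, Huang, and Luo \cite{CHL}.

Throughout, $n>t\geq2$ and $k>b\geq0$. We write
\begin{itemize}
\item $A\triangleq\{-b,\ldots,k\}$, $A^*\triangleq A\setminus\{0\}$, $q\triangleq|A|$, $\kappa\triangleq q-1$;
\item $u_1,\ldots,u_n$ for the unit vectors, $\supp e$ for the support of $e$, $\wt e\triangleq|\supp e|$, and $e|_S$ for the vector that equals $e$ on $S$ and $0$ elsewhere;
\item $\B\triangleq\{e\in A^n\mid\wt e\leq t\}$ for the \emph{ball};
\item $\B_I^r$ for the set of vectors of $A^n$ that have weight at most $r$ and vanish on $I$, with the abbreviations $\B_i^r$ and $\B_{ij}^r$;
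\item $V(m,r)\triangleq\sum_{i=0}^r\binom mi\kappa^i$ and $V\triangleq V(n,t)=|\B|$.
\end{itemize}
A set $\C\subseteq\Z^n$ is a \emph{perfect code} if every $x\in\Z^n$ can be written uniquely as $c+e$ with $c\in\C$, $e\in\B$. This $e$ is denoted by $\err(x)$. The code is \emph{$q$-periodic} if $\C+q\Z^n=\C$, and it is a \emph{lattice code} if it is a subgroup.

By a \emph{mean} we understand a finitely additive translation-invariant measure $\mu$ on all subsets of $\Z^n$ such that $\mu(\Z^n)=V$. Means exist because $\Z^n$ is amenable. Only functions with finitely many values will be integrated. In what follows, $\C$ is a perfect code and $\mu$ is an arbitrary mean; so $\mu(\C)=1$. Put
$$\delta(v)\triangleq\mu\{c\in\C\mid c+v\notin\C\},\qquad\gamma(v)\triangleq1-\delta(v).$$
Since $2\delta(v)$ is the measure of the symmetric difference of $\C$ and $\C+v$, we have $\delta(-v)=\delta(v)$ and $\delta(v+w)\leq\delta(v)+\delta(w)$. For a lattice code, $\delta(v)$ is $0$ if $v\in\C$ and $1$ otherwise.

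\section{Codes Lifted from the Hamming Space}

Part a) of the first statement is the construction of \cite{WS} and its converse, without linearity.

\begin{proposition}\label{lift}\mbox{}\\
{\rm a)} A $q$-periodic set is a perfect code if and only if its image in $\Z_q^n$ is $t$-perfect in the Hamming metric.\\
{\rm b)} If a perfect code satisfies $\delta(qu_j)=0$ for all $j$, then a $q$-periodic perfect code exists.
\end{proposition}
\begin{proof}
a) Reduction modulo $q$ maps $\B$ bijectively onto the Hamming ball of radius $t$.

b) Let $E$ be the set of $x$ such that $1_\C(x)\neq1_\C(x+qu_j)$ for some $j$. Since $\mu(E)=0$, finitely many translates of $E$ cannot cover $\Z^n$. Hence some cube $K=y+\{0,\ldots,2q-1\}^n$ misses $E$, and $\C$ coincides on $K$ with a $q$-periodic set $\C'$. If $x\in y+\{k,\ldots,k+q-1\}^n$, then $x-\B\subseteq K$; so $x-\B$ contains exactly one point of $\C'$. By periodicity, the same is true for every $x$.
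\end{proof}

\begin{proposition}[known]\label{known}
Let $n>\max\{2t+1,23\}$. There is no $t$-perfect code in the Hamming space $\Z_q^n$ if $q$ is a prime power \cite{Tie,ZL} or if $t\geq3$ \cite{Reu,Best,Hong}. For any $q$, no subgroup of $\Z_q^n$ is such a code, because a perfect group code requires $q$ to be a prime power \cite{Len}.
\end{proposition}

\begin{proposition}\label{prime}
For fixed $q$ and $t$, the greatest prime factor of $V(n,t)$ tends to infinity with $n$.
\end{proposition}
\begin{proof}
By Siegel's theorem \cite{Sie} (see \cite{ST} for an effective version), the greatest prime factor of $f(n)$ tends to infinity if $f\in\Z[x]$ has at least two distinct roots. Take $f(x)=t!\,V(x,t)$. The polynomial $V(x,t)$ has degree $t$ and takes the values $1,q,q^2$ at $0,1,2$. If it had only one root, it would equal $(1+yx)^t$ for some rational $y\neq0$. Then $|1+2y|=(1+y)^2$, i.\,e., $y^2+4y+2=0$, which is impossible.
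\end{proof}

\section{Vectors Just Outside a Ball}

We begin with the form of the Kim--Krotov argument that suits our ball.

\begin{lemma}\label{exch}
Let $y\in\Z^n$, and let $e,e'\in A^n$ agree on $\supp e\cap\supp e'$. Put $S=\supp e\setminus\supp e'$, $S'=\supp e'\setminus\supp e$, $f=\err(y+e)$, and $f'=\err(y+e')$. Suppose that
$$f|_{S'}=0,\quad f'|_S=0,\quad\wt f+|S'|\leq t,\quad\wt f'+|S|\leq t.$$
Then $f|_S=e|_S$ and $f'|_{S'}=e'|_{S'}$.
\end{lemma}
\begin{proof}
Consider the codewords $c=y+e-f$ and $c'=y+e'-f'$. Since $e+e'|_{S'}=e'+e|_S$, we have
$$c+(f+e'|_{S'})=c'+(f'+e|_S).$$
Both vectors in parentheses lie in $\B$, so they are equal. Restrict this equality to $S$ and to $S'$.
\end{proof}

For a Laurent polynomial $F=\sum_vF_vX^v$ in $X_1,\ldots,X_n$ with integer coefficients, define
$$\overline F\triangleq\sum_vF_vX^{-v},\qquad[F](x)\triangleq\sum_vF_v1_\C(x-v),\qquad\langle F\rangle\triangleq\sum_vF_v\gamma(v).$$
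Translation invariance gives
\begin{equation}\label{rules}
\int[F]\,d\mu=\sum_vF_v,\qquad\int[F][G]\,d\mu=\langle F\overline G\rangle,\qquad\langle\overline F\rangle=\langle F\rangle.
\end{equation}
Let $g_i\triangleq\sum_{a\in A^*}X_i^a$. For $i\neq j$, let $L_i$, $M_{ij}$, $N_{ij}$ be the sums of $X^e$ over $\B_i^{t-1}$, $\B_{ij}^{t-1}$, $\B_{ij}^{t-2}$, respectively; thus $L_i=M_{ij}+g_jN_{ij}$. Put
$$W\triangleq\sum_ig_iL_i,\qquad Y\triangleq\sum_i\overline g_iL_i,\qquad\omega_{ij}\triangleq\overline g_ig_j-g_i\overline g_j,\qquad D_{ij}\triangleq\int[\omega_{ij}N_{ij}]^2d\mu.$$
The exponents of $Y$ are the vectors of $\B$ with one nonzero coordinate reflected. Since $k>b$, some of them lie outside $\B$.

\begin{lemma}\label{outside}
For every $x$ we have $[W](x)=\wt\err(x)$. If $[W](x)<t$, then $[Y](x)\leq[W](x)$.
\end{lemma}
\begin{proof}
The first claim holds because $W=\sum_{e\in\B}(\wt e)X^e$. Next, $-A=A-(k-b)$, so the exponents of $\overline g_iL_i$ are distinct points of $\B-(k-b)u_i$. Hence $[\overline g_iL_i]\leq1$.

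Suppose that $\wt\err(x)<t$ and $[\overline g_iL_i](x)=1$. Then $\err(x+au_i)\in\B_i^{t-1}$ for some $a\in A^*$. If $\err(x)_i=0$, then Lemma~\ref{exch} with $y=x$, $e=0$, $e'=au_i$ gives $\err(x+au_i)_i=a$, a contradiction. So only the indices $i\in\supp\err(x)$ contribute to $[Y](x)$.
\end{proof}

\begin{lemma}\label{upper}
$\displaystyle\sum_{i<j}D_{ij}\leq tq\kappa\,V(n-1,t-2)\sum_j\delta(qu_j).$
\end{lemma}
\begin{proof}
By Lemma~\ref{outside}, at every point
$$[Y]^2-[W]^2\geq2[W]\,([Y]-[W])\geq2t\,([Y]-[W]).$$
By (\ref{rules}), the integral of the last expression is $0$. Therefore
$$0\leq\langle Y\overline Y-W\overline W\rangle=\sum_{i\neq j}\langle\omega_{ij}L_i\overline L_j\rangle.$$
Omitting the indices of $M_{ij}$ and $N_{ij}$, we have
$$L_i\overline L_j=M\overline M+g_jN\overline M+\overline g_iM\overline N+\overline g_ig_jN\overline N.$$
Multiply by $\omega_{ij}$, sum over the ordered pairs, and use $\omega_{ji}=\overline\omega_{ij}=-\omega_{ij}$. The first terms cancel. The sums of the second and of the third terms are conjugate to each other. The fourth terms give $-\sum_{i<j}\omega_{ij}N\,\overline{\omega_{ij}N}$. Hence
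\begin{equation}\label{cross}
\sum_{i<j}D_{ij}\leq2\sum_{i\neq j}\langle\omega_{ij}g_jN\overline M\rangle\leq2\sum_{i\neq j}\langle g_j^2N\,\overline{g_iM}\rangle,
\end{equation}
where the second inequality holds because $\langle g_i\overline g_jg_jN\overline M\rangle\geq0$.

Fix $j$. The exponents of $g_iM_{ij}$ are the vectors $f\in\B_j^t$ with $f_i\neq0$, and those of $N_{ij}$ are the vectors $e\in\B_j^{t-2}$ with $e_i=0$. So
$$\sum_{i:\,i\neq j}\langle g_j^2N\,\overline{g_iM}\rangle=\sum_{a,a'\in A^*}\ \sum_{e\in\B_j^{t-2}}T(a+a',e),$$
where
$$T(\alpha,e)\triangleq\sum_{f\in\B_j^t}|\supp f\setminus\supp e|\cdot\mu\{c\in\C\mid\err(c+\alpha u_j+e)=f\}.$$
A codeword $c$ contributes nothing to $T(\alpha,e)$ if $\err(c+\alpha u_j+e)$ has the form $\beta u_j+e$. This is so in each of the following cases:
\begin{itemize}
\item $\alpha\in A$;
\item $k<\alpha\leq2k$ and $c+qu_j\in\C$, since $\alpha-q\in A$;
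\item $-2b\leq\alpha<-b$ and $c-qu_j\in\C$, since $\alpha+q\in A$.
\end{itemize}
Thus $T(a+a',e)=0$ if $a+a'\in A$, and $T(a+a',e)\leq t\,\delta(qu_j)$ otherwise. The number of pairs $(a,a')$ with $a+a'\notin A$ is $\binom{k+1}2+\binom{b+1}2\leq q\kappa/2$. Substitution into (\ref{cross}) completes the proof.
\end{proof}

The next two lemmas bound $D_{ij}$ from below. The random vector in the proof of the first one is borrowed from the probabilistic proof of Tuza's inequality for set pairs \cite{Tuza}.

\begin{lemma}\label{half}
Let $n\geq19t$, $i\neq j$, $\mathcal N=\B_{ij}^{t-2}$, and $y\notin\C$. Then $\err(y+e)\in\mathcal N$ for at most half of the vectors $e\in\mathcal N$.
\end{lemma}
\begin{proof}
Put $s=t-2$, $m=n-2$, and $\sigma_r=\binom mr\kappa^r$. The case $s=0$ is trivial, so let $s\geq1$. For $1\leq r\leq s$,
\begin{equation}\label{ratio}
\kappa\sigma_{r-1}\leq\frac{s}{n-t+1}\,\sigma_r.
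\end{equation}
In particular, at most $s|\mathcal N|/(n-t+1)$ vectors of $\mathcal N$ have weight less than $s$.

Call $e\in\mathcal N$ \emph{bad} if $\wt e=s$ and $f=\err(y+e)\in\mathcal N$. For such $e$, let $\Delta(e)\triangleq\{l\in\supp e\mid f_l\neq e_l\}$. This set is not empty, since otherwise $f=e$ and $y\in\C$. We count the bad vectors in two groups.

\emph{Group 1}: $|\Delta(e)|>s/2$. Fix $h\in\mathcal N$ of weight $s-1$. Consider the positions $l\notin\supp h$ for which there is a bad vector $e^l=h+au_l$ with $l\in\Delta(e^l)$. Choose one such vector for each $l$, and put $f^l=\err(y+e^l)$. By Lemma~\ref{exch}, any two of these positions $l,l'$ satisfy $l'\in\supp f^l$ or $l\in\supp f^{l'}$. So their number $w$ satisfies $\binom w2\leq ws$, i.\,e., $w\leq2s+1$. Consequently, there are at most $(2s+1)\kappa\sigma_{s-1}$ pairs $(e,l)$ with $e$ bad and $l\in\Delta(e)$. By (\ref{ratio}), Group~1 contains at most $(4s+2)\sigma_s/(n-t+1)$ vectors.

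\emph{Group 2}: $|\Delta(e)|\leq s/2$. Let $\mathcal H$ be the set of the vectors $h=e|_{\Delta(e)}$ with $e$ in this group. The vector $f^h\triangleq\err(y+h)$ is obtained from $\err(y+e)$ by erasing the $s-\wt h$ nonzero entries that it shares with $e$. Hence $\wt f^h\leq\wt h$, and $f^h$ differs from $h$ in every position of $\supp h$.

Let $\lambda\in A^n$ be random with independent coordinates, each equal to $0$ with probability $1/2$ and uniform on $A^*$ otherwise. Let $E_h$ be the event that $\lambda$ agrees with $h$ on $\supp h\cup\supp f^h$. Its probability is at least $(4\kappa)^{-\wt h}$. If $E_h$ and $E_{h'}$ both occur, then $h$ and $h'$ agree on their common support, $f^h$ vanishes on $\supp h'\setminus\supp h$, and vice versa. Since $\wt h+\wt h'\leq s$, Lemma~\ref{exch} applies. It shows that $f^h$ agrees with $h$ on $\supp h\setminus\supp h'$, so this set is empty. By symmetry, $h=h'$. Thus the events are disjoint, and
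$$\sum_{h\in\mathcal H}(4\kappa)^{-\wt h}\leq1.$$
A given $h$ of weight $r\geq1$ extends to at most
$$\Bigl(\frac{s}{m\kappa}\Bigr)^r\sigma_s\leq\frac{4s}{m}\,(4\kappa)^{-r}\sigma_s$$
vectors of weight $s$ in $\mathcal N$. So Group~2 contains at most $4s\sigma_s/m\leq4s\sigma_s/(n-t+1)$ vectors.

Altogether, the proportion in question is at most $(9s+2)/(n-t+1)\leq1/2$.
\end{proof}

For $i\neq j$, put $v_{ij}\triangleq qu_j$ if $b>0$, and $v_{ij}\triangleq q(u_j-u_i)$ if $b=0$.

\begin{lemma}\label{lower}
If $n\geq19t$, then $V(n-2,t-2)\,\delta(v_{ij})\leq4D_{ij}$.
\end{lemma}
\begin{proof}
Let $P=\C+\B_{ij}^{t-2}$ and $P_0=\{p\in P\mid p+v_{ij}\notin P\}$. Lemma~\ref{half}, applied to the points $y=c+v_{ij}\notin\C$ with $c\in\C$, gives $\mu(P_0)\geq V(n-2,t-2)\,\delta(v_{ij})/2$. So it suffices to prove that $\mu(P_0)\leq2D_{ij}$.

Write $(x,y)$ for $xu_i+yu_j$. Since $\B_{ij}^{t-2}+A\times A\subseteq\B$, the squares $p+A\times A$, $p\in P$, are disjoint. In other words,
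\begin{equation}\label{sep}
p,\ p+(x,y)\in P\ \mbox{ and }\ |x|,|y|<q\quad\mbox{imply}\quad x=y=0.
\end{equation}
Put $Z(p)=p+(-A^*)\times A^*$ and $Z'(p)=p+A^*\times(-A^*)$. Let $Z$ and $Z'$ be the unions of these sets over $p\in P$. By (\ref{sep}), the squares $p+(-A)\times A$ are disjoint, and so are the squares $p+A\times(-A)$. Hence both unions are disjoint, and for $p\in P$ and $xy=0$,
\begin{equation}\label{axes}
p+(x,y)\notin Z\ \mbox{ if }(x,y)\in(-A)\times A,\qquad p+(x,y)\notin Z'\ \mbox{ if }(x,y)\in A\times(-A).
\end{equation}
Moreover, $[\omega_{ij}N_{ij}]=1_Z-1_{Z'}$ and $\mu(Z)=\mu(Z')$. Therefore $\mu(Z\setminus Z')=\mu(Z'\setminus Z)=D_{ij}/2$.

Call $p\in P$ \emph{matched} if $Z(p)\subseteq Z'$ and $Z'(p)\subseteq Z$. Every unmatched $p$ can be sent to a point of $Z(p)\setminus Z'$ or of $Z'(p)\setminus Z$. This map is injective and uses finitely many translations, so the unmatched points have measure at most $D_{ij}$. We show that the matched points of $P_0$ are covered by at most two translates of $Z'\setminus Z$, which will finish the proof. Take such a point as the origin.

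{\bf Case $b>0$.} The point $(1,b+1)$ lies in $Z(0)$, and hence in $Z'(p)$ for some $p=(1-a,\,b+1+a')\in P$ with $a,a'\in A^*$. Here $|1-a|<q$ and $1\leq b+1+a'\leq q$. By (\ref{sep}), $p=(\beta,q)$, where $1-k\leq\beta\leq b+1$. By (\ref{axes}), the point $(\beta,b+1)=p+(0,-k)$ is not in $Z'$, and so it is not in $Z(0)$. This leaves $\beta\in\{0,b+1\}$. As $(0,q)\notin P$, we get $p=(b+1,q)$.

The same argument with the two coordinates interchanged shows that $P$ contains $(q,0)$ or $(q,b+1)$. The latter point is $p+(k,-k)$ and is excluded by (\ref{sep}). So $(q,0)\in P$. Now $(q,b+1)$ belongs to $Z'(p)$, but by (\ref{axes}), applied to $(q,0)$, it does not belong to $Z$. Thus $(q,b+1)\in Z'\setminus Z$.

{\bf Case $b=0$.} The point $(-1,1)$ lies in $Z(0)$, and hence in $Z'(p)$ for some $p=(-1-a,\,1+a')\in P$ with $1\leq a,a'\leq k$. By (\ref{sep}), one of $a,a'$ equals $k$. Since $(-q,q)\notin P$, the other is less than $k$. If $a<k$, then $(0,1)=p+(a+1,-k)\in Z'$. If $a'<k$, then $(-1,0)=p+(k,-a'-1)\in Z'$. By (\ref{axes}), neither point is in $Z$. Thus $(0,1)$ or $(-1,0)$ lies in $Z'\setminus Z$.
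\end{proof}

\begin{corollary}\label{key}
Let $n\geq8tq^2$.\\
{\rm a)} If $b>0$, then $\delta(qu_j)=0$ for all $j$.\\
{\rm b)} If $b=0$, then $\sum_{i,j}\delta(q(u_j-u_i))\leq8tq^2n$.
\end{corollary}
\begin{proof}
Note that $8tq^2\geq19t$. Counting the zero entries of the vectors of $\B_1^{t-2}$ in positions $2,\ldots,n$ gives
$$(n-1)\,V(n-2,t-2)\geq(n-t+1)\,V(n-1,t-2).$$
Since $D_{ij}=D_{ji}$, Lemmas~\ref{upper} and~\ref{lower} yield
$$(n-t+1)\sum_{i\neq j}\delta(v_{ij})\leq8tq\kappa\,(n-1)\sum_j\delta(qu_j).$$

a) The sum on the left is $(n-1)\sum_j\delta(qu_j)$, and $n-t+1>8tq\kappa$. So this sum is zero.

b) Use $\sum_j\delta(qu_j)\leq n$ and $\kappa(n-1)\leq q(n-t+1)$.
\end{proof}

\section{The Case $b>0$}

\begin{theorem}\label{crit}
Let $k>b>0$, $t\geq2$, and $n\geq8tq^2$. A perfect code exists if and only if the Hamming space $\Z_q^n$ contains a $t$-perfect code. In particular, there is no perfect code if $t\geq3$ or if $q$ is a prime power, and there is no perfect lattice code for any $q$ and $t$.
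\end{theorem}
\begin{proof}
The criterion follows from Corollary~\ref{key}(a) and Proposition~\ref{lift}. For a lattice code, $\delta(qu_j)=0$ means that $qu_j\in\C$; so $\C$ is $q$-periodic, and its image is a $t$-perfect subgroup of $\Z_q^n$. It remains to apply Proposition~\ref{known}.
\end{proof}

The threshold in Theorem~\ref{crit} is linear in $t$. The standard argument of Johnson and Elias gives a lower bound on $n$ that is quadratic in $t$.

\begin{lemma}\label{johnson}
If $b>0$, $t\geq10$, and a perfect code exists, then $4n\kappa>(t+3)^2$.
\end{lemma}
\begin{proof}
Wei and Schwartz \cite[Section~4.1]{WS} proved that there is no tiling with $k>b>0$ and $t<n\leq2t$. So $n\geq2t+1$. Since $\kappa\geq3$, comparison with a geometric series gives $V\leq\frac32\binom nt\kappa^t$. Put $z=n\kappa/(t+3)$. By averaging, there is a point $x$ for which the number of vectors $e\in A^n$ of weight $t+3$ with $x-e\in\C$ is at least
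$$\frac1V\binom n{t+3}\kappa^{t+3}\geq\frac{2\kappa^3(n-t)(n-t-1)(n-t-2)}{3(t+1)(t+2)(t+3)}\geq\frac{3t(t-1)}{(t+1)(t+2)}\,z\geq2z.$$
Take $w=\lceil2z\rceil$ of these vectors. Regard each as a set of $t+3$ pairs (position, nonzero value), out of $n\kappa$ possible pairs. If two of the sets had three pairs in common, forming a vector $h$, then $x-h$ would be covered by two balls. Hence
$$n\kappa\geq w(t+3)-2\binom w2=w(t+4-w).$$
If $4n\kappa\leq(t+3)^2$, then $w-1<2z\leq(t+3)/2$. The right-hand side then exceeds $z(t+3)=n\kappa$, a contradiction.
\end{proof}

\begin{theorem}\label{fin}
Let $k>b>0$. A perfect code with $3\leq t<n$ satisfies $t<32q^3$ and $n<8tq^2$. For fixed $k$ and $b$, only finitely many pairs $(n,t)$ with $2\leq t<n$ admit a perfect code.
\end{theorem}
\begin{proof}
For $t\geq3$, Theorem~\ref{crit} gives $n<8tq^2$. If $t\geq10$, then Lemma~\ref{johnson} gives $t^2<4nq<32tq^3$. For $t=2$ and $n\geq16q^2$, Theorem~\ref{crit} implies that $V$ divides $q^n$. By Proposition~\ref{prime}, this happens for finitely many $n$.
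\end{proof}

\section{Dilations}

For $b=0$, a perfect code need not be $q$-periodic even when a $q$-periodic code with the same parameters exists.

\begin{example}
Let $k=1$, $b=0$, and let $\C\ni0$ be a $2$-periodic perfect code, e.\,g., the lift of the binary Golay code. Let $\C_0$ consist of the codewords with $c_2+\cdots+c_n\equiv0\pmod4$. Consider a line in the direction $u_1$. If one of its points is $c+e$, where $e$ has fewer than $t$ ones in positions $2,\ldots,n$, then the codewords $c+2\Z u_1$ cover the whole line. Otherwise, every error on the line has exactly $t$ ones in these positions. In both cases, $c_2+\cdots+c_n$ is the same for all the balls that meet the line. So $\C_0+\B$ is a union of such lines, and $(\C\setminus\C_0)\cup(\C_0+u_1)$ is a perfect code. It contains $u_1$ and $2u_2$, and therefore it does not contain $u_1+2u_2$.
\end{example}

Instead of proving periodicity, we will bound the prime factors of $V$. For this we extend Corollary~\ref{key}(b) to long translations by means of Tijdeman's dilation lemma \cite{Tij} (see also \cite{HK}). Its short proof is included.

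\begin{proposition}\label{dil}
If $d>0$ is coprime to $V$, then every $x\in\Z^n$ can be written uniquely as $c+de$ with $c\in\C$, $e\in\B$.
\end{proposition}
\begin{proof}
Let $F$ be a sum of $V$ monomials with $[F]=1$, and let $p$ be a prime that does not divide $V$. Put $F'=F(X_1^p,\ldots,X_n^p)$. Then $[F']\equiv[F^p]=V^{p-1}\equiv1\pmod p$, so $[F']\geq1$. On the other hand, $[FF'](x)=V$ for every $x$, and this number is a sum of $V$ values of $[F']$. Hence $[F']=1$. Start with $F=\sum_{e\in\B}X^e$ and apply this to the prime factors of $d$ in turn.
\end{proof}

\begin{lemma}\label{long}
If $b=0$ and $n\geq8tq^2$, then $\sum_{i,j}\delta(hq(u_j-u_i))\leq24tq^2n$ for every integer $h$.
\end{lemma}
\begin{proof}
Denote the sum by $\Phi(h)$. The function $\Phi$ is even and subadditive. Let $d>0$ be coprime to $V$, and let $y\in\{0,\ldots,d-1\}^n$. By Proposition~\ref{dil}, $\C_y=\{x\mid y+dx\in\C\}$ is a perfect code. Also, $\mu_y(E)=d^n\mu(y+dE)$ is a mean. If $\delta_y$ corresponds to $\C_y$ and $\mu_y$, then $\delta(dv)=d^{-n}\sum_y\delta_y(v)$. So $\Phi(d)\leq8tq^2n$ by Corollary~\ref{key}(b).

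Let $h$ be even. By the Chinese remainder theorem, there is $d>|h|$ such that no prime factor of $V$ divides $d$ or $d+h$. Then $\Phi(h)\leq\Phi(d+h)+\Phi(d)\leq16tq^2n$. For odd $h$, use $\Phi(h)\leq\Phi(h-1)+\Phi(1)$.
\end{proof}

\section{The Case $b=0$}

\begin{lemma}\label{smooth}
If $b=0$, $n>48t^2q^2$, and a perfect code exists, then every prime factor of $V$ is at most $2tk+1$.
\end{lemma}
\begin{proof}
Suppose that a prime $p\geq2(tk+1)$ divides $V$. Since $p>q$, there is a power $r>1$ of $p$ with $r\equiv1\pmod q$. Write $|e|=e_1+\cdots+e_n$, and consider the functions
$$\varphi=\Bigl[\sum_{e\in\B}X^{re}\Bigr],\qquad\varphi_j=\Bigl[\sum_{e\in\B}X^{e+(r-1)|e|u_j}\Bigr],\quad j=1,\ldots,n.$$
Modulo $p$, we have $\varphi\equiv[(\sum_{e\in\B}X^e)^r]=V^{r-1}\equiv0$. So every nonzero value of $\varphi$ is at least $p$. In $\varphi_j$, the exponents with a given value of $|e|\in\{0,\ldots,tk\}$ are distinct points of a translate of $\B$. So $\varphi_j\leq tk+1\leq p/2$. Hence the positive part $(\varphi-\varphi_j)^+$ is at least $\varphi/2$ everywhere.

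Since $\int([X^v]-[X^w])^+d\mu=\delta(v-w)$, we obtain
$$\frac V2\leq\int(\varphi-\varphi_j)^+d\mu\leq\sum_{e\in\B}\delta\bigl((r-1)(e-|e|u_j)\bigr)\leq\sum_{e\in\B}\sum_i\delta\bigl((r-1)e_i(u_i-u_j)\bigr).$$
For each $i$ and each $a\in\{1,\ldots,k\}$, exactly $V(n-1,t-1)$ vectors $e\in\B$ have $e_i=a$. Averaging over $j$ and using Lemma~\ref{long} with $h=(r-1)a/q$, we get
$$V/2\leq24tq^2k\,V(n-1,t-1).$$
But $nk\,V(n-1,t-1)=\sum_{e\in\B}\wt e\leq tV$. So $n\leq48t^2q^2$, contrary to the assumption.
\end{proof}

For lattice codes, the following argument gives an explicit bound on $n$.

\begin{theorem}\label{lat}
If $b=0$, $t\geq2$, and $n\geq16t^2q^3$, then there is no perfect lattice code.
\end{theorem}
\begin{proof}
Let $\C$ be such a code. Then $\B$ maps bijectively onto $G=\Z^n/\C$. By Corollary~\ref{key}(b), there is $j$ such that the set $J=\{i\mid q(u_j-u_i)\in\C\}$ has $n-m$ elements, where $m\leq8tq^2$. Let $H$ be the subgroup of $G$ generated by the classes of $u_j-u_i$, $i\in J$. Then $qH=0$. We claim that $H=G$.

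Otherwise, $G$ has a nontrivial character $\chi$ that is trivial on $H$. It takes the same value $\zeta$ at all $u_i$, $i\in J$. Put $g=\zeta+\cdots+\zeta^k$. The equality $g=0$ would mean that $\zeta^k=1\neq\zeta$, which is impossible because $\zeta^V=1$ and $V\equiv1\pmod k$. So $g$ is a nonzero algebraic integer. Replacing $\chi$ by a Galois conjugate, we can assume that $|g|\geq1$.

Sorting the vectors of $\B$ by their weight on $J$, we have
$$0=\sum_{e\in\B}\chi(e)=\sum_{r=0}^t\binom{n-m}{t-r}g^{t-r}c_r,\qquad c_r\triangleq\sum_{e\in\B_J^r}\chi(e).$$
Here $c_0=1$ and $|c_r|\leq V(m,r)\leq(1+mk)^r$. Dividing by the term with $r=0$, we obtain
$$1\leq\sum_{r=1}^t\rho^r,\qquad\rho=\frac{t(1+mk)}{n-m-t}.$$
However, $m+3t+2tmk\leq16t^2q^3\leq n$, so $\rho\leq1/2$. This contradiction proves the claim.

Thus $qG=0$, i.\,e., $\C$ is $q$-periodic. By Proposition~\ref{lift}(a), its image is a $t$-perfect subgroup of $\Z_q^n$, which contradicts Proposition~\ref{known}.
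\end{proof}

\begin{theorem}\label{main}
For all $t\geq2$ and $k>b\geq0$, there are only finitely many $n$ such that $\Z^n$ can be tiled by translates of the ball $\B$.
\end{theorem}
\begin{proof}
For $b>0$, this is contained in Theorem~\ref{fin}. For $b=0$, it follows from Lemma~\ref{smooth} and Proposition~\ref{prime}.
\end{proof}

\end{document}
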